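# Separating exponentials from local atoms far beyond the ProSparse threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vector of length $N$ is a sum of $P$ Vandermonde atoms and $K$ randomly placed local atoms. Lu, Oñativia and Dragotti showed that ProSparse recovers the representation up to $P\asymp N\log N/K$. We give a deterministic polynomial-time algorithm that reaches $P\asymp N$ when $K\le N^{1/2-\eta}$. It reaches $P\asymp N/\sqrt{K\log N}$ when the fraction of corrupted samples stays below one half. There is no separation or coherence assumption, and the nodes and amplitudes may be chosen after the random positions are revealed. The main tool is a low-rank-plus-sparse decomposition theorem that assumes only a rank bound on the low-rank part.

## 1. Introduction

### 1.1 The problem

Let
$$y=\Psi x_1+\Phi x_2\in\mathbb C^N,\qquad x=(x_1,x_2).$$
Here $\Psi_{jm}=\xi_m^{\,j}$ for $0\le j<N$, with $M$ distinct nonzero complex nodes $\xi_m$. The matrix $\Phi$ is invertible and has fixed bandwidth $d$, meaning $\Phi_{ij}=0$ for $|i-j|>d$. The vector $x_1$ has $P$ nonzero entries. The vector $x_2$ is supported in an unknown set $\Omega$ of size $K$.

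Let $h\ge1$ be an integer such that $[2^{-h},2^h]$ contains the moduli of the nodes, their pairwise distances, the moduli of the nonzero entries of $x$, and the singular values of $\Phi$. For rational data, $h$ is polynomial in the encoding length. For a Fourier frame, the nodes contribute $O(\log M)$ to $h$.

An algorithm **recovers** $x$ if, given $y,\Psi,\Phi,K,h$ and an integer $\ell$, it outputs the exact support of $x$ and all entries to within $2^{-\ell}$, in time polynomial in $N,M,h,\ell$. It may read its inputs to any requested number of bits. The parameter $h$ affects only the running time.

### 1.2 Previous results

The main theorem of Lu, Oñativia and Dragotti [1, Proposition 2] takes $\Omega$ uniformly random, with $K=\lfloor\alpha N^\delta\rfloor$. It shows that ProSparse [2] has a sharp threshold at
$$P=\beta_cN^{1-\delta}\log N,\qquad 
\beta_c=\begin{cases}\delta/(2\alpha),&0<\delta<1,\\ -1/(2\log(1-\alpha)),&\delta=1.\end{cases}$$

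ProSparse, like the decoder of Comer, Kaltofen and Pernet [3], needs $2P$ consecutive clean samples. Kaltofen and Pernet [4] use clean arithmetic progressions instead. There are at most $N^2$ progressions of a given length, so this also needs $P=O(N\log N/K)$ for random $\Omega$. I know of no better order for a polynomial-time algorithm with arbitrary nodes.

More is known under additional assumptions.

- Chen and Chi [5] allow $P$ of order $\sqrt{N/\log^3N}$ and a small constant fraction of outliers, under an incoherence condition.
- Chen and De [6] tolerate any fraction of random outliers below $1/2$. They use $\widetilde O(P^2)$ chosen queries, and the atoms are orthogonal characters.
- Sparsity $N/\operatorname{polylog}N$ is possible with random signs or phases, for orthonormal bases [7, 8] and for separated nodes on the unit circle [9].
- Linear sparsity is possible for the orthonormal Fourier basis when the random set $\Omega$ is *known* [10, 11].

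### 1.3 New results

**Theorem 1.** Fix $d\ge0$ and $0<\eta<1/2$. There is $c=c(d,\eta)>0$ such that the following holds for all large $N$. Let $\Omega$ be a uniformly random set of size $K\ge1$, and consider any of these cases:

- **(a)** $K\le N^{1/2-\eta}$ and $P_0=cN$.
- **(b)** $K$ is arbitrary and $P_0=cN/(\log N+K^2/N)$.
- **(c)** $(1-K/N)^{2d+1}\ge\frac12+\eta$ and $P_0=cN/\sqrt{K\log N}$.

With probability at least $1-N^{-2}$, a deterministic algorithm recovers every $x$ with $P\le P_0$ and $\operatorname{supp}x_2\subseteq\Omega$, simultaneously for all dictionaries $(\Psi,\Phi)$.

- **(d)** Suppose instead that $K\le(1-\eta)N$, that $\Phi$ is fixed, and that the entries of $x_2$ are independent and symmetric conditionally on $\Omega$. With probability at least $1-N^{-2}$, recovery holds for all $\Psi$ and all $x_1$ with $P\le P_0=cN/\sqrt{K\log N}$.

For $K=\lfloor\alpha N^\delta\rfloor$, the admissible orders of $P$ compare as follows.

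| Range | Threshold of [1] | Theorem 1 |
|---|---|---|
| $0<\delta<1/2$ | $N^{1-\delta}\log N$ | $N$ (optimal order) |
| $\delta=1/2$ | $\sqrt N\log N$ | $N/\log N$ |
| $1/2<\delta\le2/3$ | $N^{1-\delta}\log N$ | $N^{2-2\delta}$ |
| $2/3<\delta<1$ | $N^{1-\delta}\log N$ | $N^{1-\delta/2}/\sqrt{\log N}$ |
| $\delta=1$, $(1-\alpha)^{2d+1}>1/2$ | $\log N$ | $\sqrt{N/\log N}$ |

Every row gains a power of $N$. For fully sampled one-dimensional signals, the last row also improves the bound of [5] and removes its incoherence hypothesis.

There is a deterministic version as well.

**Theorem 2.** Let $\Phi$ be the identity. Suppose every nonzero integer has at most $t$ representations as a difference of two elements of $\Omega$, where $t\ge1$ is given. Then $x$ can be recovered whenever $P\le cN/t$, for an absolute constant $c>0$.

This is sharp up to the constant. The indicator of the multiples of $P$ is a sum of $P$ exponentials, and it is also a spike train with $t<N/P$.

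**Scope.** The threshold in [1] is sharp for ProSparse, so the algorithm here is a different one. Its constants are not practical. Its running time depends on $h$, whereas ProSparse's count of arithmetic operations does not. For arbitrary amplitudes with $\delta=1$ and $(1-\alpha)^{2d+1}\le1/2$, I do not improve [1]. Section 7 shows that, for $\Phi$ the identity, the order $\log N$ cannot be improved in that range.

## 2. A decomposition theorem without incoherence

In Sections 2–5, matrices are real, symmetric and $n\times n$, unless other dimensions are indicated. We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_4$ for the operator, Frobenius, nuclear and Schatten-4 norms. The matrix $H[I]$ is $H$ with all entries outside $I\times I$ set to zero.

Let $G$ be a $0/1$ matrix, and let $E$ vanish wherever $G$ does. We use two conditions on $(E,G)$.

**Condition C$(t)$**, with $t\ge1$. Any two distinct rows of $G$ have at most $t$ common ones.

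**Condition S$(\lambda,\eta)$**, with $\lambda\ge1$ and $0<\eta<1$. There are a number $p\le1-\eta$ and a matrix $\Xi$ such that
$$\|G-p\mathbf 1\mathbf 1^T\|\le\lambda,\qquad \|\Xi\|\le\lambda,\qquad \Xi_{ij}E_{ij}=|E_{ij}|,\qquad |\Xi_{ij}|\le1-\eta(1-G_{ij}).$$

Both conditions are preserved when $E$ is replaced by $DED$, for any positive diagonal matrix $D$.

**Theorem 3.** Let $Y=L+E$, where $\operatorname{rank}L\le r$ and $\|L\|,\|Y\|\le4^h$. Assume one of the following:

- C$(t)$ holds and $rt\le c_0n$, for a small absolute constant $c_0$.
- S$(\lambda,\eta)$ holds and $r\lambda\le c_0n$, for a small constant $c_0=c_0(\eta)$.

Given $Y,r,h,\ell$ and $t$ or $\lambda$, a deterministic algorithm computes $\widehat L$ in time polynomial in $n,h,\ell$ such that
$$|\widehat L_{ij}-L_{ij}|\le2^{-\ell}\qquad(i,j\in I_*)$$
for some set $I_*$ with $|I_*|\ge0.9n$.

The algorithm does not know $G$, $\Xi$ or $I_*$.

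The classical decomposition theorems [12, 13] require incoherence. Kelner, Li, Liu, Sidford and Tian [14] proved a coherence-free partial recovery theorem for matrix *completion*, where the missing positions are known. I borrow their idea of measuring error outside a small unknown set of rows and columns. The use of diagonal scaling is inspired by Forster [15] and by the rank bounds for design matrices [16].

Each round of our algorithm improves the estimate on most rows, scales the rows it keeps up, and scales the others down. The algorithm cannot identify every row on which it has failed. We track these rows by a second scaling, used only in the proof, and show that few rows fail on average over the rounds.

We measure error in the unitarily invariant norm
$$\nu(H)=\Big(\frac1r\sum_{j\le r}\sigma_j(H)^2\Big)^{1/2},$$
where $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values. For arbitrary square matrices it satisfies $\nu(AHB)\le\|A\|\|B\|\nu(H)$ and
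$$\sigma_r(H)\le\nu(H)\le\|H\|\le\sqrt r\,\nu(H),\qquad \nu(H)^2\le\frac{\|H\|_F^2}{r},\qquad \nu(H)^4\le\frac{\|H\|_4^4}{r}.$$
If $\operatorname{rank}H\le5r$, then also $\|H\|_F^2\le5r\,\nu(H)^2$.

Fix
$$k=5r,\qquad \epsilon=10^{-5}.$$
We first assume exact eigendecompositions and exact solutions of convex programs. Section 5.3 treats finite precision.

## 3. Filtering and rank reduction

The next lemma is the vertex-cover argument of Bar-Yehuda and Even [17], used as a filter in the sense of robust statistics [18]. For weights $w_i$, write $w(I)=\sum_{i\in I}w_i$.

**Lemma 4.** Let $\mathcal B$ be an unknown set. Suppose a test, given $I\subseteq I_0$, either accepts or returns nonnegative weights on $I$ with $w(\mathcal B\cap I)\ge\theta w(I)>0$. Then at most $n+1$ tests find an accepted set $I$ with $|I_0\setminus I|\le|\mathcal B|/\theta$.

*Proof.* Start with $I=I_0$ and give every index a budget of $1$. After a rejection, subtract $\tau w_i$ from each budget, with $\tau$ as large as possible subject to all budgets staying nonnegative. Delete the indices whose budget is zero.

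Each rejection deletes an index, and each deleted index has paid $1$. At least a fraction $\theta$ of all payments comes from $\mathcal B$, which can pay at most $|\mathcal B|$. ∎

**Lemma 5.** Suppose $\nu((L-Z)[A])\le1$ for an unknown set $A$, and put $b=n-|A|$. From $Z$ we can compute $I_0$ and $Z_1=Z_1[I_0]$ with
$$n-|I_0|\le16b,\qquad \operatorname{rank}Z_1\le4r,\qquad \|Z[I_0]-Z_1\|\le4.$$

*Proof.* Accept $I$ if $\sigma:=\sigma_{4r}(Z[I])\le4$. For an accepted set, spectral truncation gives $Z_1$.

Otherwise write $Z[I]=U\Lambda U^T+Z_0$, where $U\in\mathbb R^{n\times4r}$ consists of orthonormal eigenvectors for the eigenvalues of largest modulus. Thus $|\Lambda_{jj}|\ge\sigma$, $Z_0U=0$ and $\|Z_0\|\le\sigma$. Return the squared row norms of $U$ as weights. They sum to $4r$. By Lemma 4, it suffices to prove $w(A^c)\ge r/4$.

Suppose not. Let $\Pi$ be the coordinate projection onto $A^c$. The positive semidefinite matrix $Q=U^T\Pi U$ has trace less than $r/4$, so at least $3r$ of its eigenvalues are at most $1/4$. Choose $V\in\mathbb R^{4r\times3r}$ with orthonormal columns and $QV=VQ_0$, where $Q_0$ is diagonal with entries in $[0,1/4]$.

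Put $W=(\mathrm{Id}-\Pi)UV$. Then $\|W\|\le1$, and the rows of $W$ vanish outside $A\cap I$. Hence
$$W^TZ[A]W=W^TZ[I]W=(\mathrm{Id}-Q_0)V^T\Lambda V(\mathrm{Id}-Q_0)+(\Pi UV)^TZ_0(\Pi UV).$$
The last term has norm at most $\sigma/4$. Interlacing gives $\sigma_{2r}(V^T\Lambda V)\ge\sigma_{4r}(\Lambda)=\sigma$. Therefore
$$\sigma_{2r}(Z[A])\ge\Big(\frac9{16}-\frac14\Big)\sigma>\frac54.$$
But Weyl's inequality gives $\sigma_{2r}(Z[A])\le\sigma_{r+1}(L[A])+\sigma_r((Z-L)[A])\le1$, a contradiction. ∎

## 4. The estimation step

**Lemma 6.** Let $(E,G)$ satisfy either hypothesis of Theorem 3. Suppose we are given $I_0$ and $\Delta=R+E[I_0]$, where
$$R=R[I_0],\qquad \operatorname{rank}R\le k,\qquad \|R[A]\|_F^2\le k$$
for an unknown set $A$. Put $b=n-|A|$. We can compute $I\subseteq I_0$ and $X=X[I]$ such that
$$|I_0\setminus I|\le20b+\epsilon n,\qquad \|X\|_F^2\le8k,\qquad \nu((R-X)[I\setminus B])\le\epsilon$$
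for some set $B\subseteq I$ with $|B|\le\epsilon n$.

The set $B$ is not computed. It suffices to find any $B$ of this size, since we may intersect it with $I$.

### 4.1 Proof under C$(t)$

**The algorithm.** Minimize $\sum_i z_i$ over $z_i\in[0,1]$ and $W_{ij}=W_{ji}\in[0,1]$, subject to
$$\sum_j(W_{ij}+W_{i'j}-1)_+\le t\quad(i\ne i'),\qquad \sum_{i,j}(1-W_{ij}-z_i-z_j)_+\Delta_{ij}^2\le k.$$
With auxiliary variables for the positive parts, this is a linear program of polynomial size. The point $W=G$, $z=\mathbf 1_{A^c}$ is feasible, so the optimum is at most $b$.

Let $I=\{i\in I_0:z_i\le1/16\}$. Then $|I_0\setminus I|\le16b$. Let $\widehat G$ be the indicator of $\{W_{ij}\ge3/4\}$. By the first constraint, $\widehat G$ satisfies C$(2t)$.

Obtain $X$ from $\Delta[I]$ by zeroing the entries on $\widehat G$. Each remaining entry has coefficient at least $1/8$ in the second constraint, so $\|X\|_F^2\le8k$. The error $F=R[I]-X$ vanishes outside $G\cup\widehat G$.

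**A fourth-moment bound.** Write $\rho_i(H)=\sum_jH_{ij}^2$. If the support of $H$ satisfies C$(2t)$, Cauchy–Schwarz gives
$$\|H\|_4^4=\sum_{i,i'}\Big(\sum_jH_{ij}H_{i'j}\Big)^2
\le\sum_i\rho_i(H)^2+2t\sum_j\sum_{i\ne i'}H_{ij}^2H_{i'j}^2\le3t\sum_i\rho_i(H)^2.$$
A matrix $H$ supported on $G\cup\widehat G$ is a sum of two such matrices with disjoint supports. Using $(u+v)^4\le8(u^4+v^4)$, we obtain
$$\|H\|_4^4\le24t\sum_i\rho_i(H)^2. \tag{1}$$

**The exceptional set.** Put $\mu=\epsilon^4/80$ and $\gamma=\mu/(24t)$. Choose $V=\operatorname{diag}(v_i)$, with $0<v_i\le1$, minimizing
$$\tfrac14\|VFV\|_F^2-\gamma\sum_i\log v_i.$$
A minimum exists because the objective tends to infinity if any $v_i\to0$. Put $F'=VFV$ and $B=\{i:v_i<1\}$. The derivative of the objective with respect to $\log v_i$ is $\rho_i(F')-\gamma$. Thus $\rho_i(F')\le\gamma$ for all $i$, with equality on $B$.

Let $\phi=\|F'\|_F^2$. By (1), $\|F'\|_4^4\le\mu\phi$. Also, $F'$ is within Frobenius distance $\sqrt{8k}$ of $VR[I]V$, which has rank at most $k$. Splitting the singular values after the first $k$ gives
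$$\phi\le\sqrt k\,\|F'\|_4^2+8k\le\sqrt{k\phi}+8k.$$
Hence $\phi\le16k$. It follows that $|B|\le16k/\gamma\le\epsilon n$ when $c_0$ is small enough. Finally, $F[I\setminus B]=F'[I\setminus B]$, so
$$\nu(F[I\setminus B])^4\le\frac{\mu\phi}{r}\le80\mu=\epsilon^4.\qquad∎$$

### 4.2 Proof under S$(\lambda,\eta)$

For a matrix $H$, let $w_i(H)=((H^2)^{1/2})_{ii}$. These weights sum to $\|H\|_*$. The eigendecomposition gives vectors with
$$H_{ij}=\langle a_i,a_j'\rangle,\qquad \|a_i\|^2=\|a_i'\|^2=w_i(H).$$
The nuclear norm of a product is at most the product of the Frobenius norms. Therefore, writing $w=w(H)$, for every diagonal $V$ we have
$$\begin{aligned}
|H_{ij}|&\le\sqrt{w_iw_j},&\qquad \|H-H[A]\|_*&\le2\sqrt{w(A^c)\|H\|_*},\\
\|VHV\|_*&\le\sum_iV_{ii}^2w_i,& \|H\circ H\|_*&\le\sum_iw_i^2.
\end{aligned}\tag{2}$$
Here $H\circ H$ is the entrywise square, and the last bound uses the vectors $a_i\otimes a_i$ and $a_j'\otimes a_j'$.

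**Step 1: a convex program and a filter.** For $I\subseteq I_0$, let $X=X[I]$ minimize
$$\sum_{i,j\in I}|\Delta_{ij}-X_{ij}|+4\lambda\|X\|_*. \tag{3}$$
This is the program of [12, 13]. Duality gives a matrix $\Gamma=\Gamma[I]$ with $|\Gamma_{ij}|\le1$ and $\|\Gamma\|\le4\lambda$, such that
$$\langle\Gamma,X\rangle=4\lambda\|X\|_*,\qquad \Gamma_{ij}(\Delta_{ij}-X_{ij})=|\Delta_{ij}-X_{ij}|\quad(i,j\in I). \tag{4}$$

Put $H=R[I]-X$. On $I\times I$ we have $H=(\Delta-X)-E$, and
$$(\Gamma_{ij}-\Xi_{ij})(\Delta_{ij}-X_{ij})\ge(1-|\Xi_{ij}|)\,|\Delta_{ij}-X_{ij}|,\qquad(\Xi_{ij}-\Gamma_{ij})E_{ij}\ge0.$$
Add these inequalities and use that $E$ vanishes off $G$. For all $i,j$, this gives
$$(\Gamma_{ij}-\Xi_{ij})H_{ij}\ge\eta(1-G_{ij})|H_{ij}|. \tag{5}$$

Accept $I$ if $\|X\|_*\le6k$. Otherwise return the weights $w=w(X)$. We claim that on rejection $w(A^c)\ge\|X\|_*/16$.

If not, (2) gives $\|X-X[A]\|_*\le\|X\|_*/2$. By (4),
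$$\langle\Gamma-\Xi,X[A]\rangle\ge(4\lambda-2\lambda-\lambda)\|X\|_*=\lambda\|X\|_*.$$
On the other hand, $\|R[A\cap I]\|_*\le\sqrt k\,\|R[A]\|_F\le k$. Summing (5) over $A\times A$ gives
$$\langle\Gamma-\Xi,X[A]\rangle\le\langle\Gamma-\Xi,R[A\cap I]\rangle\le5\lambda k.$$
Thus $\|X\|_*\le5k$, contradicting rejection.

Lemma 4 now yields an accepted set $I_1$ with $|I_0\setminus I_1|\le16b$. From here on, $X,\Gamma,H$ refer to $I_1$.

**Step 2: the exceptional set.** Put $\kappa=\epsilon^2/45$ and $\gamma=\kappa\eta^2/(6\lambda)$. Choose $V=\operatorname{diag}(v_i)$, with $0<v_i\le1$, minimizing
$$\|VHV\|_*-2\gamma\sum_i\log v_i.$$
Let $H'=VHV$, $\phi=\|H'\|_*$ and $B=\{i:v_i<1\}$.

By (2), multiplying $v_i$ by $u\in(0,1/v_i]$ changes the objective by at most $(u^2-1)w_i(H')-2\gamma\log u$. This quantity must be nonnegative. Letting $u\to1$ shows that $w_i(H')\le\gamma$, with equality on $B$. Consequently,
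$$|H'_{ij}|\le\gamma,\qquad \|H'\circ H'\|_*\le\gamma\phi,\qquad |B|\le\phi/\gamma.$$

Multiply (5) by $v_iv_j$ and sum. This gives $\sum(1-G_{ij})|H'_{ij}|\le5\lambda\phi/\eta$, and so
$$\sum_{i,j}(1-G_{ij})(H'_{ij})^2\le5\lambda\gamma\phi/\eta.$$
The spectral condition on $G$ gives
$$\sum_{i,j}G_{ij}(H'_{ij})^2\le p\|H'\|_F^2+\lambda\gamma\phi.$$
Adding and using $1-p\ge\eta$, we obtain $\|H'\|_F^2\le6\lambda\gamma\phi/\eta^2=\kappa\phi$.

The matrix $H'$ is within nuclear distance $6k$ of a matrix of rank at most $k$. Hence
$$\phi\le\sqrt k\,\|H'\|_F+6k\le\sqrt{k\phi}+6k,$$
so $\phi\le9k$. For small enough $c_0$, we conclude that
$$|B|\le9k/\gamma\le\epsilon n/4,\qquad \|H[I_1\setminus B]\|_F^2\le9\kappa k=\epsilon^2r. \tag{6}$$

**Step 3: bounding the Frobenius norm.** Keep $X$ fixed. By (6), $\|X[A\setminus B]\|_F\le2\sqrt k$. Apply Lemma 4 inside $I_1$, with $\mathcal B=A^c\cup B$ and the following test.

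Accept $I$ if $\|X[I]\|_F^2\le8k$. Otherwise return the squared row norms of $X[I]$. On rejection,
$$8k<w(I)\le4k+2w(\mathcal B\cap I),$$
so $w(\mathcal B\cap I)\ge w(I)/4$. At most $4b+\epsilon n$ further indices are deleted. Output $I$ and $X[I]$. The required bound in $\nu$ follows from (6). ∎

## 5. Proof of Theorem 3

### 5.1 The algorithm

Maintain a positive diagonal matrix $D$ and an estimate $Z$ of $DLD$. Start with $D=2^{-h}\mathrm{Id}$ and $Z=0$. Perform $T=2h+\ell+\lceil\log_2n\rceil$ rounds of the following steps.

1. Apply Lemma 5 to $Z$, obtaining $I_0$ and $Z_1$.
2. Apply Lemma 6 to $\Delta=\big((DYD)[I_0]-Z_1\big)/5$, obtaining $I$ and $X$.
3. Set $Z'=Z-Z[I]+Z_1[I]+5X$.
4. Let $\Theta$ be diagonal, with entries $2$ on $I$ and $2^{-10}$ elsewhere. Replace $(D,Z)$ by $(\Theta D,\Theta Z'\Theta)$.

Output $\widehat L=D^{-1}ZD^{-1}$.

### 5.2 Analysis

We construct a matrix $S=\operatorname{diag}(s_i)$, with $s_i\in\{1,\frac12,\frac14,\dots\}$, such that at the start of every round, and at the end,
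$$\nu\big(S(DLD-Z)S\big)\le1. \tag{7}$$
Initially $S=\mathrm{Id}$ works.

**One round.** Assume (7), and put $A=\{i:s_i=1\}$ and $b=n-|A|$. Lemma 5 applies with $DLD$ in place of $L$. The matrix
$$R=\big((DLD)[I_0]-Z_1\big)/5$$
has rank at most $k$ and satisfies $\nu(R[A])\le(1+4)/5=1$. Thus $\|R[A]\|_F^2\le k$, and Lemma 6 applies with error matrix $DED/5$.

Let $B$ be its exceptional set. Put $J=I\setminus B$ and $H=DLD-Z'$. Since $\nu(Z'-Z)\le4+5\sqrt{40}<39$, we have
$$|J^c|\le36b+2\epsilon n,\qquad \nu(H[J])\le5\epsilon,\qquad \nu(SHS)\le40. \tag{8}$$

Define the next scaling by
$$s_i'=\begin{cases}\min(1,2s_i),&i\notin B,\\2^{-10}s_i,&i\in B.\end{cases}$$
Put $u_i=s_i'\Theta_{ii}$ and $U=\operatorname{diag}(u_i)$. Then
$$2s_i\le u_i\le\min(2,4s_i)\quad(i\in J),\qquad 2^{-10}s_i\le u_i\le2^{-9}s_i\quad(i\notin J). \tag{9}$$
The new matrix in (7) is $UHU$. Split it into the block $J\times J$, the rows in $J^c$, and the block $J\times J^c$. By (8) and (9),
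$$\nu(UHU)\le4\cdot5\epsilon+2\cdot(2^{-9}\cdot4)\cdot40=20\epsilon+\tfrac58<1. \tag{10}$$
So (7) is preserved.

**Summing over rounds.** The potential $\sum_i\log_2(1/s_i)$ starts at zero and is always nonnegative. In one round it changes by at most
$$-(b-|B|)+10|B|\le-b+11\epsilon n.$$
Indexing the rounds by $\tau$, we get $\sum_\tau b_\tau\le11\epsilon nT$. By (8),
$$\sum_\tau|J_\tau^c|\le398\epsilon nT.$$
Let $I_*$ consist of the indices that lie outside $J_\tau$ in at most $T/22$ rounds. Then
$$n-|I_*|\le22\cdot398\epsilon n<0.09n. \tag{11}$$

By (9), the product $s_iD_{ii}$ is multiplied by at least $2$ when $i\in J_\tau$, and by at least $2^{-10}$ otherwise. At the end, therefore, $s_iD_{ii}\ge2^{T/2-h}$ for $i\in I_*$. Now (7) gives, for $i,j\in I_*$,
$$|L_{ij}-\widehat L_{ij}|\le\sqrt r\,2^{2h-T}\le2^{-\ell}.$$

### 5.3 Finite precision

Each round uses $O(n)$ eigendecompositions and convex programs of polynomial size. All matrices have norm at most $2^{O(T)}$. It suffices to perform each step, in the scaled coordinates, to an absolute accuracy $\zeta$ that is inverse polynomial in $n$.

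- In Lemma 5, diagonalize a matrix within $\zeta$ of $Z[I]$. Round $Z_1$ in factored form, so that its rank bound stays exact. The contradiction in that proof has slack $1/4$.
- In Section 4.1, use a rational approximation to $\Delta$ and enlarge the bound $k$ slightly. The square root of the left side of the second constraint is $1$-Lipschitz in $\Delta$ for the Frobenius norm.
- Solve (3) to additive error $\zeta$ by the ellipsoid method [19]. In the analysis, take $\Gamma$ to be an exact dual optimum. The defects in (4) are nonnegative and sum to the duality gap. Thus (5) holds with total defect at most $\zeta$, and it is only ever summed with weights in $[0,1]$.
- Round the filter weights and the quantities in the acceptance tests. The successive multipliers $\tau$ in Lemma 4 solve a triangular rational system, so they have polynomial bit length.

These changes perturb the constants in Lemmas 5 and 6 by arbitrarily small amounts. Inequalities (10) and (11) have fixed slack, which also absorbs rounding $Z$ after each round. Thus (7) is restored exactly in every round, and rounding errors do not accumulate. The bit complexity is polynomial. ∎

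## 6. Proofs of Theorems 1 and 2

### 6.1 Reduction to Theorem 3

Write $f=\Psi x_1$ and $e=\Phi x_2$. We may assume $P_0\ge1$. Put
$$q=2d+1,\qquad n=\Big\lfloor\frac{N-d}{2q}\Big\rfloor,\qquad m=2n-1,\qquad r=2\lfloor P_0\rfloor.$$
For $v\in\mathbb R^m$, let $\mathcal H(v)=(v_{i+j})_{0\le i,j<n}$.

Fix $a\in\{0,\dots,q-1\}$ and consider the samples at positions $a+q(j+1)$, for $0\le j<m$. The intervals of radius $d$ around these positions are disjoint and lie in $\{0,\dots,N-1\}$. Let $g_j=1$ if $\Omega$ meets the $j$th interval, and $g_j=0$ otherwise. Put $G=\mathcal H(g)$.

Apply $\mathcal H$ to the real parts of these subsequences of $y,f,e$. We obtain $Y=L+E$, with $E$ vanishing off $G$. Also $\operatorname{rank}L\le r$, because the real part of a sum of $P$ exponentials is a sum of at most $2P$ exponentials. The norms of $L$ and $Y$ are $2^{O(Nh)}$. The same holds for the imaginary parts.

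**Claim.** If Theorem 3 applies to all these $2q$ matrices, then $x$ can be recovered.

*Proof.* An antidiagonal with $|j-(n-1)|\le n/2$ has at least $n/2$ entries. At most $n/5$ of them lie outside $I_*\times I_*$. So the median of $\widehat L$ along this antidiagonal has the accuracy promised by Theorem 3.

Combining all residues $a$, we obtain at least $qn\ge2P_0$ consecutive samples $f_s,f_{s+1},\dots$ to any requested precision.

Now use Prony's method. Relabel the active nodes so that $f_j=\sum_{u\le P}c_u\xi_u^j$. Then
$$\det(f_{s+i+j})_{0\le i,j<P}=\prod_uc_u\xi_u^s\prod_{u<v}(\xi_u-\xi_v)^2.$$
This has modulus at least $2^{-3hN^2}$, while all larger Hankel determinants vanish. So polynomially many bits determine $P$.

The coefficients of $Q(z)=\prod_{u\le P}(z-\xi_u)$ solve a linear system with this Hankel matrix. At a dictionary node, $Q$ either vanishes or has modulus at least $2^{-hP}$. This identifies the support of $x_1$. A Vandermonde system then gives $x_1$, and $x_2=\Phi^{-1}(y-\Psi x_1)$.

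In all these systems the entries and the reciprocal determinants have modulus at most $2^{\operatorname{poly}(N,h)}$. Polynomial precision therefore suffices. Nonzero entries of $x_2$ have modulus at least $2^{-h}$, so its support is also found exactly. ∎

Two rows of $G$ at distance $z\ge1$ have at most
$$\sum_jg_jg_{j+z} \tag{12}$$
common ones. When $d=0$, this is at most the number of representations of $z$ as a difference in $\Omega$. Thus C$(t)$ holds under the hypothesis of Theorem 2. Taking $P_0=cN/t$ **proves Theorem 2**.

### 6.2 The random model

We first let $\Omega$ contain each position independently with probability $K/N$. The event $|\Omega|=K$ has probability at least $1/(N+1)$. Conditioning on it gives the uniform model and multiplies failure probabilities by at most $N+1$. It therefore suffices to obtain failure probability $O_d(N^{-4})$.

For each residue $a$, the $g_j$ are independent Bernoulli variables with mean $p=1-(1-K/N)^q$. Moreover,
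$$mp\le K,\qquad mp^2\le\mu:=qK^2/N.$$

### 6.3 Cases (a) and (b)

The pairs $\{j,j+z\}$ form disjoint paths, so they split into two matchings. Hence (12) is a sum of two binomial variables, each of mean at most $\mu$. Each is at least $u$ with probability at most $\mu^u/u!\le(\mathrm e\mu/u)^u$.

In case (a), take $u=\lceil3/\eta\rceil$. In case (b), take $u=\lceil\mathrm e^2\mu+5\log N\rceil$. In both cases the probability is at most $N^{-5}$ for large $N$.

There are at most $2nq\le N$ choices of residue, shift and matching. So C$(2u)$ holds for every residue, except with probability $N^{-4}$. For small enough $c$, we have $2ur\le c_0n$, and the Claim applies.

### 6.4 Cases (c) and (d)

If $K<\log N$, these cases follow from (a). Assume $K\ge\log N$.

Define a norm on $\mathbb R^m$ by
$$\|v\|_\wedge=\max_{0\le l<m}\Big|\sum_jv_j\exp(2\pi\mathrm i\,jl/m)\Big|.$$
We have $\|\mathcal H(v)\|\le\|v\|_\wedge$, since $\mathcal H(v)$ is a submatrix of the permuted circulant $(v_{(i+j)\bmod m})$. Let $\mathcal T$ be the unit ball of the dual norm, and put
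$$\mathcal V=\sup_{v\in\mathcal T}\Big|\sum_j(g_j-p)|v_j|\Big|.$$

Let $\omega_j$ be independent uniform signs, and let $u=\lceil\log N\rceil$. Apply Khintchine's inequality conditionally on $g$, followed by the binomial moment bound $\|\sum g_j\|_{L^u}\le C(mp+u)$. This gives
$$\big\|\,\|(\omega_jg_j)_j\|_\wedge\big\|_{L^u}\le Cm^{1/u}\sqrt{u(mp+u)}\le C'\sqrt{K\log N}. \tag{13}$$

We use the contraction principle [20, Theorem 4.12] in the following form: for bounded $\mathcal A\subseteq\mathbb R^m$ and $u\ge1$,
$$\Big\|\sup_{v\in\mathcal A}\Big|\sum_j\omega_j|v_j|\Big|\Big\|_{L^u}\le2\Big\|\sup_{v\in\mathcal A}\Big|\sum_j\omega_jv_j\Big|\Big\|_{L^u}.$$
Symmetrization bounds the $L^u$ norm of $\|g-p\mathbf 1\|_\wedge$ by twice the left side of (13). Symmetrization and contraction, with $\mathcal A=\{(g_jv_j)_j:v\in\mathcal T\}$, bound $\|\mathcal V\|_{L^u}$ by four times that quantity.

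Take $\lambda=C''\sqrt{K\log N}$, with $C''$ a large absolute constant. By Markov's inequality, except with probability $2N^{-4}$,
$$\|G-p\mathbf 1\mathbf 1^T\|\le\lambda,\qquad \mathcal V\le\lambda/2. \tag{14}$$
Assume (14) for every residue. It remains to construct $\Xi$. Write $E=\mathcal H(\tilde e)$.

**Case (c).** Here $p\le\frac12-\eta$. Let $\mathcal X$ be the set of $\chi\in\mathbb R^m$ with
$$\chi_j=\operatorname{sgn}\tilde e_j\ \text{ if }g_j=1,\qquad |\chi_j|\le\frac p{1-p}\ \text{ if }g_j=0.$$
By the minimax theorem,
$$\min_{\chi\in\mathcal X}\|\chi\|_\wedge=\max_{v\in\mathcal T}\min_{\chi\in\mathcal X}\langle\chi,v\rangle
\le\max_{v\in\mathcal T}\sum_j\frac{g_j-p}{1-p}|v_j|\le2\mathcal V\le\lambda.$$
Take $\Xi=\mathcal H(\chi)$ for a minimizer. Since $p/(1-p)\le1-2\eta$, Condition S$(\lambda,\eta)$ holds. The event (14) depends only on $\Omega$, so the conclusion holds simultaneously for all dictionaries and amplitudes.

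**Case (d).** Condition on a set $\Omega$ of size $K$ satisfying (14), and take $\chi_j=\operatorname{sgn}\tilde e_j$. These variables depend on disjoint blocks of $x_2$, so they are independent and symmetric. They vanish where $g_j=0$, and $\sum g_j\le K$.

Hoeffding's inequality and a union bound over frequencies give $\|\chi\|_\wedge\le\lambda$, except with probability $N^{-4}$. Since $1-p\ge\eta^q$, Condition S$(\lambda,\eta^q)$ holds with $\Xi=\mathcal H(\chi)$.

In both cases $r\lambda\le c_0n$ for small enough $c$. The Claim **proves Theorem 1**. ∎

## 7. The limit at one half

For $\Phi$ the identity, Theorem 1(c) allows $P\asymp\sqrt{N/\log N}$ at every fixed corruption rate below $1/2$. From rate $1/2$ on, only $P=O(\log N)$ is possible, even if the decoder may return a list of polynomial size.

**Proposition 7.** Let $\Phi$ be the identity, let $K\ge N/2$, and suppose the nodes include the $P$th roots of unity, where $P\le N$. Consider any decoder that maps $y$ to a list of at most $\Lambda$ candidates. Call a $K$-set $\Omega$ *good* if the list contains $x$ whenever $x_1$ has at most $P$ nonzero entries and $\operatorname{supp}x_2=\Omega$. The fraction of good sets is at most $\Lambda(N+1)2^{-P}$.

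*Proof.* Put $s=N-K$. Let $f$ range over the $2^P$ sign sequences of period $P$. Each equals $\Psi x_1$ for some $x_1$ with at most $P$ nonzero entries. Let $v\in\{0,\pm1\}^N$ range over the vectors with exactly $s$ entries $1$ and exactly $s$ entries $-1$. Set $y_j=f_jv_j$.

The support of $y-f$ is $\{j:v_j\ne1\}$, and every $K$-set arises equally often. There are $2^P\binom N{2s}\binom{2s}s$ pairs $(f,v)$, and at most $\binom N{2s}4^s$ possible vectors $y$.

The pair $(f,y)$ determines $v$, so the decoder succeeds on at most $\Lambda$ pairs for each $y$. The fraction of good sets is therefore at most
$$\Lambda\,2^{-P}\,4^s\Big/\binom{2s}s\le\Lambda(2s+1)2^{-P}\le\Lambda(N+1)2^{-P}.\qquad∎$$

## References

1. Y. M. Lu, J. Oñativia, P. L. Dragotti. Sparse representation in Fourier and local bases using ProSparse: a probabilistic analysis. *IEEE Trans. Inf. Theory* 64 (2018). arXiv:1611.07971.
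2. P. L. Dragotti, Y. M. Lu. On sparse representation in Fourier and local bases. *IEEE Trans. Inf. Theory* 60 (2014).
3. M. Comer, E. Kaltofen, C. Pernet. Sparse polynomial interpolation and Berlekamp/Massey algorithms that correct outlier errors in input values. ISSAC 2012.
4. E. Kaltofen, C. Pernet. Sparse polynomial interpolation codes and their decoding beyond half the minimal distance. ISSAC 2014. arXiv:1403.3594.
5. Y. Chen, Y. Chi. Robust spectral compressed sensing via structured matrix completion. arXiv:1304.8126.
6. X. Chen, A. De. Reconstruction under outliers for Fourier-sparse functions. arXiv:1907.04274.
7. J. A. Tropp. On the conditioning of random subdictionaries. *Appl. Comput. Harmon. Anal.* 25 (2008).
8. N. H. Nguyen, T. D. Tran. Exact recoverability from dense corrupted observations via $\ell_1$-minimization. *IEEE Trans. Inf. Theory* 59 (2013).
9. C. Fernandez-Granda, G. Tang, X. Wang, L. Zheng. Demixing sines and spikes: robust spectral super-resolution in the presence of outliers. arXiv:1609.02247.
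10. A. Iosevich, A. Mayeli. Uncertainty principles on finite abelian groups, restriction theory, and applications to sparse signal recovery. arXiv:2311.04331.
11. W. Burstein, A. Iosevich, B. Krause. Bourgain's $\Lambda(p)$ selection theorem: a greedy proof with polynomial failure bounds. arXiv:2609.12566.
12. E. Candès, X. Li, Y. Ma, J. Wright. Robust principal component analysis? *J. ACM* 58 (2011).
13. V. Chandrasekaran, S. Sanghavi, P. Parrilo, A. Willsky. Rank-sparsity incoherence for matrix decomposition. *SIAM J. Optim.* 21 (2011).
14. J. Kelner, J. Li, A. Liu, A. Sidford, K. Tian. Matrix completion in almost-verification time. arXiv:2308.03661.
15. J. Forster. A linear lower bound on the unbounded error probabilistic communication complexity. *J. Comput. Syst. Sci.* 65 (2002).
16. B. Barak, Z. Dvir, A. Wigderson, A. Yehudayoff. Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes. arXiv:1009.4375.
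17. R. Bar-Yehuda, S. Even. A linear-time approximation algorithm for the weighted vertex cover problem. *J. Algorithms* 2 (1981).
18. I. Diakonikolas, G. Kamath, D. Kane, J. Li, A. Moitra, A. Stewart. Robust estimators in high dimensions without the computational intractability. FOCS 2016.
19. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
20. M. Ledoux, M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.
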